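\documentclass[12pt]{article}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\X}{\mathbb X}
\newcommand{\ou}{\overline u}
\newcommand{\uu}{\underline u}
\newcommand{\ov}{\overline v}
\newcommand{\uv}{\underline v}
\newcommand{\orr}{\overline r}
\newcommand{\ur}{\underline r}

\begin{document}

\title{A short proof of global stability for competition models with nonsymmetric nonlocal dispersals and one small diffusion rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bai and Li classified the global dynamics of two-species competition models with nonsymmetric nonlocal dispersals when one species disperses slowly. We give a short, self-contained proof of their theorem. One estimate for the gap between the upper and lower limits of solutions as $t\to\infty$ yields existence, continuity, uniqueness and global stability of the coexistence state together. Lethal and no flux boundary conditions are treated at the same time.
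\end{abstract}

{\bf Keywords}: nonlocal dispersal, competition system, global stability, half-relaxed limits

\vskip3mm
{\bf MSC (2020)}: Primary: 45G15, 45M05; Secondary: 45M10, 92D25.

\section{Introduction}

This paper concerns the long time behavior of the competition system
\begin{equation}\label{system}
\begin{cases}
u_t= d \mathcal{K}[u]  +u f(x,u,v) &\textrm{in } \bar\Omega\times[0,\infty),\\
v_t= D \mathcal{P}[v]  +v g(x,u,v) &\textrm{in } \bar\Omega\times[0,\infty),\\
u(x,0)=u_0(x),\ v(x,0)=v_0(x)  &\textrm{in } \bar\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\mathbb R^n$ is bounded, open and connected, $d,D>0$ are dispersal rates, and $\mathcal K,\mathcal P$ are the nonlocal operators described below.

The model case is weak Lotka--Volterra competition in a heterogeneous habitat. For random diffusion, Lou \cite{Lou} conjectured that a locally stable steady state attracts all positive solutions, and He and Ni \cite{HeNi} proved it. Nonlocal versions were studied in \cite{BaiLi2015,HNS}, and symmetric kernels were settled in \cite{BaiLiSym}. The proofs in \cite{BaiLiSym,HeNi} depend on symmetry. In \cite{BaiLi}, Bai and Li treated nonsymmetric kernels and general reaction terms when $d$ is small. Our purpose is to simplify the proof of that result.

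We keep their setting. Let $\X=C(\bar\Omega)$, let $\X_+$ be its cone of nonnegative functions, and let $\X_{++}=\X_+\setminus\{0\}$. Write
$$
K\phi(x)=\int_\Omega k(x,y)\phi(y)\,dy,\qquad P\phi(x)=\int_\Omega p(x,y)\phi(y)\,dy,
$$
and $\mathcal K[\phi]=K\phi-a\phi$, $\mathcal P[\phi]=P\phi-b\phi$, where either
\begin{itemize}
\item[\textbf{(D)}] $a=b=1$ (lethal boundary), or
\item[\textbf{(N)}] $a(x)=\int_\Omega k(y,x)\,dy$ and $b(x)=\int_\Omega p(y,x)\,dy$ (no flux).
\end{itemize}
The hypotheses are as follows. Those on $f,g$ are imposed on $\bar\Omega\times[0,\infty)^2$.
\begin{itemize}
\item[\textbf{(A0)}] The kernels $k,p$ are continuous and nonnegative on $\mathbb R^n\times\mathbb R^n$ and positive on the diagonal. Each has integral $1$ over $\mathbb R^n$ in either variable.
\item[\textbf{(A1)}] $f,g,f_u,f_v,g_u,g_v$ are continuous.
\item[\textbf{(A2)}] $f_u<0$ and $g_v<0$.
\item[\textbf{(A3)}] $f_v<0$ and $g_u<0$.
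\item[\textbf{(A4)}] For some $M>0$, $f<0$ when $u\ge M$, and $g<0$ when $v\ge M$.
\item[\textbf{(A5)}] $f_vg_u<f_ug_v$.
\end{itemize}

The {\it semi-trivial steady states} are $(\theta_d,0)$ and $(0,\eta_D)$, where $\theta_d,\eta_D\in\X$ are positive and solve
$$
d\mathcal K[\theta_d]+\theta_df(x,\theta_d,0)=0,\qquad D\mathcal P[\eta_D]+\eta_Dg(x,0,\eta_D)=0.
$$
The function $F_0(x)=\inf\{\alpha>0\,|\,f(x,\alpha,0)\le0\}$, written $F_+(x,0)$ in \cite{BaiLi}, is continuous by \textbf{(A1)}, \textbf{(A2)} and \textbf{(A4)}. For a bounded operator $A$ on $\X$, let $s(A)=\sup\{\mathrm{Re}\,\lambda\,|\,\lambda\in\sigma(A)\}$. Set
$$
\mu_0=s\big(D\mathcal P+g(x,F_0,0)\big),\qquad \nu_D^0=\max_{\bar\Omega}f(x,0,\eta_D).
$$
These are the growth rates of $v$ at $(\theta_d,0)$ and of $u$ at $(0,\eta_D)$ in the limit $d\to0^+$. We call a steady state {\it globally asymptotically stable} if it is Lyapunov stable in $\X_+\times\X_+$ and every solution starting in $\X_{++}\times\X_{++}$ converges to it in $\X\times\X$.

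\begin{thm}[Bai and Li \cite{BaiLi}]\label{thm-main}
Let \textbf{(A0)}--\textbf{(A5)} hold, let the operators be of type \textbf{(D)} or \textbf{(N)}, and suppose that both semi-trivial steady states exist. The following hold for all sufficiently small $d$.
\begin{itemize}
\item[(i)] If $\mu_0>0$, $\nu_D^0>0$ and $k>0$ on $\bar\Omega\times\bar\Omega$, then \eqref{system} has exactly one positive steady state in $\X\times\X$, and it is globally asymptotically stable.
\item[(ii)] If $\mu_0>0$ and $\nu_D^0<0$, then $(0,\eta_D)$ is globally asymptotically stable.
\item[(iii)] If $\mu_0<0$, then $(\theta_d,0)$ is globally asymptotically stable.
\end{itemize}
\end{thm}

The proof in \cite{BaiLi}, the only earlier one known to us, has four stages. A theorem on monotone systems, adapted from \cite{BaiLi2015}, reduces the problem to counting steady states. The system with $d=0$ is then solved by iteration. Positive steady states are shown to approach its solution as $d\to0^+$. Finally, uniqueness follows from a compactness argument for normalized differences of steady states.

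None of these stages is needed here. We pass to the upper and lower limits $\ou,\uu,\ov,\uv$ of solutions as $t\to\infty$, with $d$ fixed. Solved pointwise, the stationary equation for $u$ gives $u$ as a function of $v$ and $r=\sqrt{dKu}$, and this function is Lipschitz uniformly in $d$. Evaluating the equation for $v$ at a maximum point of $\ov/\uv$ then gives, for $\mu_0>0$,
$$
\|\ou-\uu\|+\|\ov-\uv\|\le C\sqrt d\,\big\|\sqrt{K\ou}-\sqrt{K\uu}\,\big\|.
$$
In case (i) the right side is at most $C\sqrt d\,\|\ou-\uu\|$, so the limits coincide. The same estimate gives (ii), and (iii) is a direct comparison.

Several ingredients are borrowed. The limits are the half-relaxed limits of Barles and Perthame \cite{BP}, used in the spirit of the fluctuation method (see \cite{TZ}). Comparison at the maximum of a ratio is classical; for nonlocal equations see \cite{Coville} and \cite[Lemma 3.3]{BaiLi}. Pointwise solution of a nonlocal equation is a familiar way to prove continuity of steady states \cite{BZ,HNS}. Two ideas come from \cite{BaiLi} itself: \textbf{(A5)} makes $g$ decrease in $v$ once $u$ is eliminated (Lemma 3.2 there), and the arithmetic--geometric mean inequality gains a factor $\sqrt d$ (Section 4 there). Our contribution is to combine these into a direct estimate for the evolution problem. The proof uses no result from the papers cited.

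Section 2 contains three elementary lemmas. Section 3 derives the inequalities satisfied by the limits and proves the estimate above. Theorem \ref{thm-main} is deduced in Section 4.

\section{Preliminary}

Let $N=\max\eta_D$, and let $\|\cdot\|$ denote the supremum norm over $\bar\Omega$. Positive constants $c,C$ may change from line to line. They, and all smallness conditions on $d$, depend only on $\Omega,k,p,f,g,D$. For both types of operators, $a$ and $b$ are continuous, $0\le a\le1$ and $K1\le1$. By \textbf{(A4)} we may assume that $d<1$ and
\begin{equation}\label{small}
d+f(x,M,0)<0\quad\textrm{in }\bar\Omega.
\end{equation}

\subsection{Properties of solutions}

System \eqref{system} is an ordinary differential equation in $\X\times\X$ with a locally Lipschitz right side. It preserves $\X_+\times\X_+$, and solutions depend continuously on their data on bounded time intervals. Each equation, with the other unknown regarded as a coefficient, obeys the usual comparison principle (apply Gronwall's inequality to the positive part of a difference).

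Constants $\ell\ge M$ are upper solutions for $u$ by \eqref{small}, and the functions $\ell\eta_D$, $\ell\ge1$, are upper solutions for $v$. So solutions starting in a bounded subset of $\X_+\times\X_+$ are global and uniformly bounded. Hence, for some $L$ depending on that subset,
\begin{equation}\label{lower}
u(\cdot,t)\ge e^{-Lt}e^{tdK}u_0\ge e^{-Lt}u_0,\qquad v(\cdot,t)\ge e^{-Lt}e^{tDP}v_0\ge e^{-Lt}v_0.
\end{equation}
If $\phi\in\X_{++}$, the common zero set of the functions $P^j\phi$, $j\ge0$, is closed. It is also open in $\bar\Omega$, since $p(x,x)>0$, and so it is empty. Thus $e^{tP}\phi>0$ in $\bar\Omega$ for $t>0$, and likewise $e^{tK}\phi>0$. In particular, solutions starting in $\X_{++}\times\X_{++}$ are positive in $\bar\Omega$ for $t>0$.

\subsection{Properties of nonlocal operators}

\begin{lem}\label{lm-ratio}
Let $w\ge0$, $w\not\equiv0$, be upper semicontinuous and let $z>0$ be lower semicontinuous, both bounded on $\bar\Omega$. Suppose that for some functions $\gamma_1,\gamma_2$,
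$$
D\mathcal P[w]+\gamma_1w\ge0\ge D\mathcal P[z]+\gamma_2z\quad\textrm{in }\bar\Omega.
$$
Then $w/z$ attains its maximum at some $x_0\in\bar\Omega$, and $\gamma_1(x_0)\ge\gamma_2(x_0)$. The same holds with $d\mathcal K$ in place of $D\mathcal P$.
\end{lem}

\begin{proof}
The ratio is upper semicontinuous, so it attains a maximum $m>0$. As $w\le mz$ with equality at $x_0$, at that point
$\gamma_1\ge-D\mathcal P[w]/w\ge-D\mathcal P[z]/z\ge\gamma_2$.
\end{proof}

The next lemma is a known consequence of the max--min formulas of Li, Coville and Wang \cite{LCW}. We include a direct proof.

\begin{lem}\label{lm-test}
Let $\gamma\in\X$ and $A=D\mathcal P+\gamma$. If $s(A)\ne0$, there is a positive $\psi\in\X$ such that $A\psi$ has the same strict sign as $s(A)$ throughout $\bar\Omega$.
\end{lem}

\begin{proof}
Write $A=DP+q$ with $q\in\X$. For $\phi\in\X_{++}$ and $t>0$ we have $e^{tA}\phi\ge e^{-t\|q\|}e^{tDP}\phi>0$. If $s(A)<0$, then $\psi=\int_0^\infty e^{tA}1\,dt$ is positive and $A\psi=-1$.

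If $s(A)>0$, it suffices to find $\phi\in\X_+$ with $A\phi\in\X_{++}$ and to take $\psi=e^A\phi$. If $\max q>0$, use $\phi=\max\{q,0\}$. Otherwise choose $\lambda\in\sigma(A)$ with $\mathrm{Re}\,\lambda>0$. Since $\lambda-q$ is invertible and $P$ is compact, the Fredholm alternative gives a complex $\zeta\ne0$ with $(\lambda-q)\zeta=DP\zeta$. Taking moduli shows that $\phi=|\zeta|$ satisfies $A\phi\ge(\mathrm{Re}\,\lambda)\phi$.
\end{proof}

\subsection{Properties of the equation for the slow species}

For $x\in\bar\Omega$, $0\le v\le N$ and $0\le r\le\sqrt{dM}$, the function
$$
E(\alpha)=\frac{r^2}{\alpha}-da(x)+f(x,\alpha,v),\qquad\alpha>0,
$$
is strictly decreasing, and $E(M)<0$ by \eqref{small}. Define
$$
\Phi(x,v,r)=\inf\{\alpha>0\,|\,E(\alpha)\le0\}\in[0,M),\qquad G(x,v,r)=g\big(x,\Phi(x,v,r),v\big).
$$

\begin{lem}\label{lm-Phi}
The following hold on this range of $(x,v,r)$.
\begin{itemize}
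\item[(a)] $\Phi$ is nonincreasing in $v$, and $\Phi,G$ are Lipschitz in $(v,r)$ with constant $C$.
\item[(b)] $G(x,v_2,r)-G(x,v_1,r)\le-c(v_2-v_1)$ whenever $v_1\le v_2$.
\item[(c)] $|\Phi(x,0,r)-F_0(x)|\le C\sqrt d$.
\end{itemize}
\end{lem}

\begin{proof}
On the compact set $\bar\Omega\times[0,M]\times[0,N]$, the derivatives in \textbf{(A1)} are bounded, $|f_u|\ge c$, and $f_ug_v-f_vg_u\ge c$. For $r>0$, $\Phi$ is the unique zero of $E$. Put $\Lambda=r^2/\Phi^2+|f_u|$, so that $\Lambda\ge|f_u|$ and $\Lambda\ge2(r/\Phi)|f_u|^{1/2}$. Implicit differentiation gives
$$
0>\Phi_v=\frac{f_v}{\Lambda}\ge-C,\qquad 0<\Phi_r=\frac{2r}{\Phi\Lambda}\le|f_u|^{-1/2}\le C,
$$
$$
G_v=g_v+\frac{g_uf_v}{\Lambda}\le g_v+\frac{g_uf_v}{|f_u|}=-\frac{f_ug_v-f_vg_u}{|f_u|}\le-c.
$$
This proves (a) and (b) for $r>0$. They extend to $r=0$, because the strict monotonicity of $f$ in $u$ gives $\Phi(x,v,r)\downarrow\Phi(x,v,0)$ as $r\downarrow0$.

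Finally, $\Phi_0=\Phi(x,0,0)$ satisfies $\Phi_0\le F_0$ and $f(x,\Phi_0,0)\le d$. If $\Phi_0<F_0$, then $f(x,F_0,0)=0$, so $c(F_0-\Phi_0)\le d$. Together with (a), this gives (c).
\end{proof}

\section{Limiting system as $t\to\infty$}

From now on we are in one of the cases (i)--(iii) of Theorem \ref{thm-main}. Let $\mathcal B_R$ be the set of $(u_0,v_0)\in\X_+\times\X_+$ such that $u_0,v_0\le R$ and
$$
u_0\ge1/R\ \textrm{ in cases (i) and (iii)},\qquad v_0\ge1/R\ \textrm{ in cases (i) and (ii)}.
$$
Fix any $R$ large enough that $1/R\le\eta_D\le R$. In this section, a {\it solution} means one that starts in $\mathcal B_R$. For $x\in\bar\Omega$ put
$$
\ou(x)=\lim_{T\to\infty}\sup\big\{u(y,t)\ \big|\ y\in\bar\Omega,\ |y-x|<1/T,\ t>T,\ (u,v)\textrm{ a solution}\big\}.
$$
Define $\uu$ with $\inf$ in place of $\sup$, and define $\ov,\uv$ likewise. These functions are bounded, $\ou,\ov$ are upper semicontinuous, and $\uu,\uv$ are lower semicontinuous.

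If $x_j\to x$, $t_j\to\infty$ and $(u_j,v_j)$ are solutions, then all limit points of $u_j(x_j,t_j)$ lie in $[\uu(x),\ou(x)]$. By Fatou's lemma and the continuity of $k$, all limit points of $Ku_j(x_j,t_j)$ lie in $[K\uu(x),K\ou(x)]$. The same holds for $v_j$ and $Pv_j$. We refer to these facts as $(*)$.

\subsection{Inequalities for the upper and lower limits}

\begin{lem}\label{lm-limits}
At every $x\in\bar\Omega$,
\begin{equation}\label{upper-ineq}
d\mathcal K[\ou]+\ou f(x,\ou,\uv)\ge0,\qquad D\mathcal P[\ov]+\ov g(x,\uu,\ov)\ge0.
\end{equation}
In cases (i) and (iii),
\begin{equation}\label{lower-u}
\frac{dK\uu}{\alpha}-da+f(x,\alpha,\ov)\le0\quad\textrm{for all }\alpha>\uu(x).
\end{equation}
In cases (i) and (ii),
\begin{equation}\label{lower-v}
D\mathcal P[\uv]+\uv g(x,\ou,\uv)\le0.
\end{equation}
\end{lem}

\begin{proof}
Suppose that \eqref{lower-u} fails for some $x$ and $\alpha>\uu(x)$. By $(*)$ and \textbf{(A3)}, there are $\varepsilon,T>0$ such that every solution satisfies
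$$
\frac{dKu(y,t)}{\alpha}-da(y)+f(y,\alpha,v(y,t))\ge\varepsilon\quad\textrm{for }|y-x|<1/T,\ t\ge T.
$$
For such $(y,t)$, \textbf{(A2)} shows that $u_t\ge\varepsilon u$ whenever $u\le\alpha$. With \eqref{lower}, this gives
$$
u(y,t)\ge\min\big\{\alpha,\ R^{-1}e^{-LT}e^{\varepsilon(t-T)}\big\}.
$$
Hence $\uu(x)\ge\alpha$, a contradiction. The same argument applies to $v$. Multiplying the resulting inequality by $\alpha$ and letting $\alpha\downarrow\uv(x)$ gives \eqref{lower-v}.

The first inequality in \eqref{upper-ineq} is trivial where $\ou=0$. If it fails at $x$, then $dK\ou/\alpha-da+f(x,\alpha,\uv)<0$ at $x$ for some $0<\alpha<\ou(x)$. As above, for $y$ near $x$ and $t\ge T$, every solution satisfies $u_t\le-\varepsilon u$ whenever $u\ge\alpha$. The solutions are uniformly bounded, so $\ou(x)\le\alpha$, a contradiction. The second inequality is proved in the same way.
\end{proof}

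We now apply Lemma \ref{lm-ratio} to \eqref{upper-ineq}. Taking $w=\ou$, $z=1$ and $\gamma_2=-d$ gives
\begin{equation}\label{max-u}
\ou\equiv0,\quad\textrm{or}\quad f(x,\ou,\uv)\ge-d\ \textrm{ at a maximum point of }\ou.
\end{equation}
Thus $\ou\le M$ by \eqref{small}. If $\ov\not\equiv0$, then $g(x,\uu,\ov)\ge g(x,0,\eta_D)$ at a maximum point of $\ov/\eta_D$, which forces that maximum to be at most $1$. The same reasoning applies to $\ou/\theta_d$. Therefore
\begin{equation}\label{bounds}
\ou\le M,\qquad\ou\le\theta_d,\qquad\ov\le\eta_D\le N.
\end{equation}
In case (ii), $(0,\eta_D)$ is itself a solution, so
\begin{equation}\label{case2}
\uu\equiv0\quad\textrm{and}\quad\ov=\eta_D\qquad\textrm{in case (ii)}.
\end{equation}

Set $\orr=\sqrt{dK\ou}$ and $\ur=\sqrt{dK\uu}$. These take values in $[0,\sqrt{dM}]$, and in all three cases
\begin{equation}\label{sandwich}
\Phi(x,\ov,\ur)\le\uu\le\ou\le\Phi(x,\uv,\orr).
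\end{equation}
Indeed, the last inequality follows from \eqref{upper-ineq} and the definition of $\Phi$. The first follows from \eqref{lower-u} in cases (i) and (iii). In case (ii) it follows from \eqref{case2}, since $\nu_D^0<0$ gives $\Phi(x,\eta_D,0)=0$.

\begin{lem}\label{lm-persist}
Let $\psi\in\X$ be positive.
\begin{itemize}
\item[(a)] In cases (i) and (ii), if $D\mathcal P[\psi]+\psi g(x,\ou,\psi)>0$ in $\bar\Omega$, then $\uv\ge\psi$.
\item[(b)] In cases (i) and (iii), if $d\mathcal K[\psi]+\psi f(x,\psi,\ov)>0$ in $\bar\Omega$, then $\uu\ge\psi$.
\end{itemize}
\end{lem}

\begin{proof}
We prove (a); the proof of (b) is the same. By $(*)$ and the compactness of $\bar\Omega$, there are $\varepsilon,T>0$ such that $D\mathcal P[\psi]+\psi g(x,u,\psi)\ge\varepsilon\psi$ in $\bar\Omega\times[T,\infty)$ for every solution. Let $\beta'=\varepsilon\beta(1-\beta)$, with $\beta(T)\in(0,1)$ so small that $\beta(T)\psi\le R^{-1}e^{-LT}$. By \textbf{(A2)}, $\beta(t)\psi$ is a lower solution for $v$ on $[T,\infty)$. So \eqref{lower} gives $v\ge\beta(t)\psi$ there, and $\beta(t)\to1$.
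\end{proof}

\subsection{The gap between the limits}

\begin{prop}\label{prop-gap}
In cases (i) and (ii), for small $d$ we have $\uv\ge c$ and
\begin{equation}\label{gap}
\|\ou-\uu\|+\|\ov-\uv\|\le C\|\orr-\ur\|.
\end{equation}
\end{prop}

\begin{proof}
Since $\mu_0>0$, a small multiple of the function from Lemma \ref{lm-test} is a positive $\psi\in\X$, independent of $d$ and $R$, with
$$
D\mathcal P[\psi]+\psi g(x,F_0,\psi)>0\quad\textrm{in }\bar\Omega.
$$
By \eqref{sandwich} and Lemma \ref{lm-Phi}, $\ou\le\Phi(x,0,\orr)\le F_0+C\sqrt d$. So for small $d$ the inequality still holds with $\ou$ in place of $F_0$. Lemma \ref{lm-persist}(a) gives $\uv\ge\psi\ge c$.

Let $\rho=\|\orr-\ur\|$. Apply Lemma \ref{lm-ratio} to $w=\ov$ and $z=\uv$, using \eqref{upper-ineq} and \eqref{lower-v}. By \eqref{sandwich}, \textbf{(A3)} and Lemma \ref{lm-Phi}(a), at a maximum point $x_0$ of $\ov/\uv$ we have
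$$
G(x_0,\ov,\ur)\ge g(x_0,\uu,\ov)\ge g(x_0,\ou,\uv)\ge G(x_0,\uv,\orr)\ge G(x_0,\uv,\ur)-C\rho.
$$
Lemma \ref{lm-Phi}(b) gives $\ov(x_0)-\uv(x_0)\le C\rho$. Hence, throughout $\bar\Omega$,
$$
0\le\ov-\uv=\uv\left(\frac{\ov}{\uv}-1\right)\le N\,\frac{\ov(x_0)-\uv(x_0)}{\uv(x_0)}\le C\rho.
$$
Finally, $0\le\ou-\uu\le\Phi(x,\uv,\orr)-\Phi(x,\ov,\ur)\le C\rho$ by Lemma \ref{lm-Phi}(a).
\end{proof}

\section{Proof of Theorem \ref{thm-main}}

It is enough to show that, for small $d$ and every large $R$,
\begin{equation}\label{goal}
\ou=\uu=:U,\qquad\ov=\uv=:V,
\end{equation}
where $(U,V)$ is a positive steady state in case (i), is $(0,\eta_D)$ in case (ii), and is $(\theta_d,0)$ in case (iii). Recall that the smallness conditions on $d$ do not depend on $R$.

Indeed, \eqref{goal} and semicontinuity make $U,V$ continuous. By $(*)$ and the compactness of $\bar\Omega$, solutions then converge to $(U,V)$ in $\X\times\X$, uniformly for data in $\mathcal B_R$. The sets $\mathcal B_R$ increase with $R$, so $(U,V)$ does not depend on $R$. Every solution starting in $\X_{++}\times\X_{++}$ lies in some $\mathcal B_R$ at time $1$, and so converges to $(U,V)$. In particular there is no other positive steady state. Moreover, for large $R$ the set $\mathcal B_R$ is a neighborhood of $(U,V)$ in $\X_+\times\X_+$. Uniform convergence on this neighborhood, together with continuous dependence on bounded time intervals, gives Lyapunov stability.

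\begin{proof}[Proof of Theorem \ref{thm-main}(ii)]
By \eqref{case2}, $\ur\equiv0$, and \eqref{gap} gives
$$
\|\eta_D-\uv\|\le C\|\orr\|\le C\sqrt d.
$$
So for small $d$,
$$
f(x,\ou,\uv)\le f(x,0,\uv)\le\nu_D^0+C\sqrt d<-d\quad\textrm{in }\bar\Omega.
$$
By \eqref{max-u}, $\ou\equiv0$. Then $\orr\equiv0$, and the first display gives $\uv=\eta_D=\ov$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(iii)]
Since $\mu_0<0$, Lemma \ref{lm-test} provides a positive $\psi\in\X$ and $\varepsilon>0$, independent of $d$ and $R$, such that
$$
D\mathcal P[\psi]+\big(g(x,F_0,0)+\varepsilon\big)\psi\le0.
$$
By \eqref{sandwich} and Lemma \ref{lm-Phi}(b), (c),
$$
g(x,\uu,\ov)\le G(x,\ov,\ur)\le G(x,0,\ur)\le g(x,F_0,0)+C\sqrt d.
$$
If $C\sqrt d<\varepsilon$, then \eqref{upper-ineq} and Lemma \ref{lm-ratio}, with $w=\ov$ and $z=\psi$, force $\ov\equiv0$. Now for $0<\ell<1$,
$$
d\mathcal K[\ell\theta_d]+\ell\theta_df(x,\ell\theta_d,\ov)=\ell\theta_d\big(f(x,\ell\theta_d,0)-f(x,\theta_d,0)\big)>0.
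$$
Thus $\uu\ge\ell\theta_d$ by Lemma \ref{lm-persist}(b). Letting $\ell\to1$ and using \eqref{bounds}, we obtain $\uu=\ou=\theta_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(i)]
Let $h=\max\{f(x,0,\eta_D),0\}$, which does not depend on $d$. Since $\nu_D^0>0$ and $k>0$,
\begin{equation}\label{Kh}
Kh>0\quad\textrm{in }\bar\Omega.
\end{equation}
From \eqref{lower-u} and $\ov\le\eta_D$ we get $f(x,\uu,\eta_D)\le d$, and hence $h\le C\uu+d$. Applying $K$ shows that $K\uu\ge c$ for small $d$. Consequently
$$
0\le\orr-\ur=\frac{\sqrt d\;K(\ou-\uu)}{\sqrt{K\ou}+\sqrt{K\uu}}\le C\sqrt d\,\|\ou-\uu\|,
$$
and \eqref{gap} becomes
$$
\|\ou-\uu\|+\|\ov-\uv\|\le C\sqrt d\,\|\ou-\uu\|.
$$
This proves \eqref{goal} once $C\sqrt d<1$.

Multiply \eqref{lower-u} by $\alpha$ and let $\alpha\downarrow U(x)$. Together with \eqref{upper-ineq} and \eqref{lower-v}, this shows that $(U,V)$ is a steady state. We have $V\ge c$ by Proposition \ref{prop-gap}. Also $U>0$, because $U\big(da-f(x,U,V)\big)=dKU>0$.
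\end{proof}

\begin{remark}
The hypothesis $k>0$ was used only to obtain \eqref{Kh}. So (i) remains true if, for each $x\in\bar\Omega$, there is $y\in\bar\Omega$ with $k(x,y)>0$ and $f(y,0,\eta_D(y))>0$. We do not decide whether the extra hypothesis can be removed altogether.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BaiLi2015}
X. Bai and F. Li,
\newblock Global dynamics of a competition model with nonlocal dispersal II: The full system,
\newblock \emph{J. Differential Equations} \textbf{258} (2015), 2655--2685.

\bibitem{BaiLiSym}
X. Bai and F. Li,
\newblock Classification of global dynamics of competition models with nonlocal dispersals I: Symmetric kernels,
\newblock arXiv:1704.02728.

\bibitem{BaiLi}
X. Bai and F. Li,
\newblock Global dynamics of competition models with nonsymmetric nonlocal dispersals when one diffusion rate is small,
\newblock arXiv:1810.07402.

\bibitem{BP}
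G. Barles and B. Perthame,
\newblock Discontinuous solutions of deterministic optimal stopping time problems,
\newblock \emph{RAIRO Mod\'el. Math. Anal. Num\'er.} \textbf{21} (1987), 557--579.

\bibitem{BZ}
P. W. Bates and G. Zhao,
\newblock Existence, uniqueness and stability of the stationary solution to a nonlocal evolution equation arising in population dispersal,
\newblock \emph{J. Math. Anal. Appl.} \textbf{332} (2007), 428--440.

\bibitem{Coville}
J. Coville,
\newblock On a simple criterion for the existence of a principal eigenfunction of some nonlocal operators,
\newblock \emph{J. Differential Equations} \textbf{249} (2010), 2921--2953.

\bibitem{HeNi}
X. He and W.-M. Ni,
\newblock Global dynamics of the Lotka-Volterra competition-diffusion system: Diffusion and spatial heterogeneity I,
\newblock \emph{Comm. Pure Appl. Math.} \textbf{69} (2016), 981--1014.

\bibitem{HNS}
G. Hetzer, T. Nguyen and W. Shen,
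\newblock Coexistence and extinction in the Volterra-Lotka competition model with nonlocal dispersal,
\newblock \emph{Commun. Pure Appl. Anal.} \textbf{11} (2012), 1699--1722.

\bibitem{LCW}
F. Li, J. Coville and X. Wang,
\newblock On eigenvalue problems arising from nonlocal diffusion models,
\newblock \emph{Discrete Contin. Dyn. Syst.} \textbf{37} (2017), 879--903.

\bibitem{Lou}
Y. Lou,
\newblock On the effects of migration and spatial heterogeneity on single and multiple species,
\newblock \emph{J. Differential Equations} \textbf{223} (2006), 400--426.

\bibitem{TZ}
H. R. Thieme and X.-Q. Zhao,
\newblock A non-local delayed and diffusive predator-prey model,
\newblock \emph{Nonlinear Anal. Real World Appl.} \textbf{2} (2001), 145--160.

\end{thebibliography}
\end{document}
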